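\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\capa{\operatorname{cap}}
\title{Sharp zero location for Sobolev orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A long-standing question asks whether the zeros of Sobolev orthogonal polynomials are bounded when the measures have compact support. We show that they need not be, and we determine how many of them must be. For inner products with one derivative, more than half of the zeros of every polynomial lie in a disc which depends only on the supports. This count is exact, and the remaining zeros can be placed anywhere. A positive proportion is confined for any number of derivatives. We also prove that the zeros are dense in the plane for generic smooth weights on an interval, and that they are bounded when each measure satisfies Szeg\H{o}'s condition on its own finite union of intervals.
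\end{abstract}

\section{Introduction and results}

Much of the theory of orthogonal polynomials rests on a theorem of Fej\'er from 1922 \cite{F}: the zeros lie in the convex hull of the support of the measure. Forty years later Althammer \cite{A} noticed that this fails for Sobolev inner products
\begin{equation}\label{ip}
\langle p,q\rangle=\sum_{j=0}^k\int p^{(j)}\,\overline{q^{(j)}}\,d\mu_j .
\end{equation}
Here $k\ge1$, the $\mu_j$ are finite positive measures with compact support in $\CC$, and the support of $\mu_0$ is infinite. We write $Q_n$ for the monic orthogonal polynomial of degree $n$. It is the monic polynomial of that degree with least norm.

Gautschi and Kuijlaars \cite{GK} studied the zeros and critical points of $Q_n$ by potential theory. L\'opez Lagomasino and Pijeira \cite{LP} proved that the zeros are bounded if multiplication by $z$ is a bounded operator, which happens when $\mu_j\le C\mu_{j-1}$ for all $j$. Conditions of this kind were developed in \cite{LPP,DS,CD,Ro}. Strong asymptotics under Szeg\H{o}'s condition, for measures on a common curve or arc, were found in \cite{MF1,MP}, and two measures lying on separate intervals were treated in \cite{DLP}. Behind this work is the following question: \emph{are the zeros of $(Q_n)_n$ bounded for every inner product \eqref{ip}?} (For surveys see \cite{MF2,MX}.)

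Discrete Sobolev forms suggest that one should count the zeros which stay bounded. These forms are $\int pq\,d\nu$ plus a term involving the derivatives of order less than $m$ at a point $\lambda$. Dur\'an and de la Iglesia \cite[Lemma 2.1]{DI} wrote their orthogonal polynomials as combinations of $m+1$ consecutive orthogonal polynomials for $(x-\lambda)^m\nu$. Their goal was to construct differential equations of Krall type (Krall's classification problem has since been solved in \cite{CS}). Their formula also shows that, when $(x-\lambda)^m\nu$ is positive, at most $m$ zeros leave the convex hull of its support.

\medskip

In this paper we find what remains of that property for arbitrary measures, and we answer the question above. Write $D_\rho=\{z:|z|\le\rho\}$. An affine change of variable preserves the form of \eqref{ip}, so we may assume that all the supports lie in $D_1$. Zeros are counted with multiplicity.

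\begin{theorem}\label{th1}
Let $\mu_0,\ldots,\mu_k$ be supported in $D_1$.
\begin{enumerate}
\item If $k=1$, then for every $n\ge1$ more than $n/2$ zeros of $Q_n$ lie in $D_{1200}$.
\item There is a number $R_k$, depending only on $k$, such that for all large $n$ more than $2n/(k^2+k+2)$ zeros of $Q_n$ lie in $D_{R_k}$.
\end{enumerate}
\end{theorem}

No regularity of the measures and no relation between them is assumed. Our second result shows that, for $k=1$, nothing can be said about the other zeros. A property is called \emph{generic} if it holds on a dense $G_\delta$ set.

\begin{theorem}\label{th2}
Put $d_n=\lceil n/(k+1)+k/2\rceil$. For each large $n$, let $W_n$ be any real monic polynomial of degree $n-d_n$, and let $\varepsilon_n>0$. For a generic tuple $(\mu_0,\ldots,\mu_k)$ of probability measures on $[-1,1]$, in the weak$^*$ topology, all the supports equal $[-1,1]$ and the following holds for infinitely many $n$. The polynomial $Q_n$ has $d_n$ zeros in $(-1,1)$, and its remaining zeros can be paired with those of $W_n$ at distances less than $\varepsilon_n$. The degrees $n$ can be taken in any prescribed infinite set.
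\end{theorem}

So the answer to the question is negative, and zeros can escape to infinity at any speed. For $k=1$, $d_n$ is the least integer greater than $n/2$. Hence the count in Theorem \ref{th1}(1) cannot be improved by a single zero, even if the disc is allowed to depend on the measures. For $k\ge2$ the best proportion lies between $2/(k^2+k+2)$ and $1/(k+1)$; we do not determine it. The radius $1200$ has not been optimized.

The failure is not confined to singular measures. Let $\mathcal W$ be the set of nonnegative functions in $C^\infty(\RR)$ which vanish outside $[-1,1]$. With the topology of uniform convergence of each derivative, it is a complete metrizable space.

\begin{theorem}\label{th3}
Let $k=1$ and $d\mu_j=w_j\,dx$. For a generic pair $(w_0,w_1)\in\mathcal W^2$, both weights are positive on $(-1,1)$, and there is a sequence $n_i\to\infty$ such that every open disc in $\CC$ contains zeros of $Q_{n_i}$ for all large $i$.
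\end{theorem}

In particular, Rakhmanov's theorem on ratio asymptotics for almost everywhere positive weights does not extend to \eqref{ip}. Indeed, if $Q_{n+1}/Q_n$ had a zero-free uniform limit on some disc, the zeros of $Q_n$ in a smaller disc would eventually be independent of $n$.

Finally, Szeg\H{o}'s condition restores boundedness, whatever the relative position of the supports. We write $\omega_K$ for the equilibrium measure of a compact set $K$.

\begin{theorem}\label{th4}
Assume that the support $\Sigma_j$ of each $\mu_j$ is a finite union of nondegenerate real intervals (possibly empty if $j\ge1$), and that $\int\log\mu_j'\,d\omega_I>-\infty$ for each component $I$ of $\Sigma_j$. Then the zeros of $(Q_n)_n$ are bounded. Moreover, put $\Sigma=\bigcup_j\Sigma_j$ and $\kappa(x)=\max\{j:x\in\Sigma_j\}$. Then
$$
\|Q_n\|\asymp n^{\gamma}\capa(\Sigma)^n,\qquad \gamma=\int\kappa\,d\omega_\Sigma .
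$$
\end{theorem}

Here $\asymp$ means that the ratio of the two sides stays between positive constants.

Fej\'er's argument moves one distant zero towards the support, which decreases $|Q_n|$ there. This move does not decrease $|Q_n'|$, because it displaces the critical points. To prove Theorem \ref{th1} we move all the distant zeros at once, in such a way that the nearby critical points stay fixed (Lemma \ref{exch}). This is possible as soon as the distant zeros outnumber the nearby critical points. Theorems \ref{th2} and \ref{th3} use the same conditions in the opposite direction: we put masses at zeros and critical points of a polynomial chosen in advance. Measures with universal zero behaviour are known in another setting, that of the unit circle \cite{ST}. The trial polynomials for Theorem \ref{th4} adapt a construction of Widom \cite{W}.

\section{Preliminaries. Sobolev inner products and Birkhoff nodes}

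We write $\PP_n$ for the polynomials of degree at most $n$, and $|f|_\rho=\max_{D_\rho}|f|$. Orthogonality to polynomials of low degree lets us control $Q_n$ by its derivatives.

\begin{lemma}\label{low}
Let the measures be supported in $D_1$. For $n\ge1$,
\begin{equation}\label{low1}
|Q_n(0)|\le|Q_n-Q_n(0)|_1,\qquad |Q_n|_1\le2|Q_n'|_1 .
\end{equation}
There is also a constant $C\ge1$, depending on the measures, such that
\begin{equation}\label{low2}
|Q_n^{(i)}|_1\le C\,|Q_n^{(j)}|_{3/2},\qquad 0\le i<j\le k\le n .
\end{equation}
\end{lemma}

\begin{proof}
Since $\int Q_n\,d\mu_0=0$, the value $Q_n(z)$ is the mean of $Q_n(z)-Q_n(t)$ with respect to $d\mu_0(t)$. This gives \eqref{low1}.

Let $S\in\PP_{j-1}$ be the Taylor polynomial of $Q_n$ at $0$. By integration and Cauchy's estimates, the derivatives of $Q_n-S$ of order at most $k$ are bounded on $D_1$ by a constant times $|Q_n^{(j)}|_{3/2}$. From $\langle Q_n,S\rangle=0$ we get $\|S\|\le\|Q_n-S\|$. All norms on $\PP_{k-1}$ are equivalent, so \eqref{low2} follows.
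\end{proof}

We shall also use finitely supported measures. The polynomial $Q_n$ is still determined by orthogonality provided that \eqref{ip} is definite on $\PP_{n-1}$. For measures on a fixed compact set, this condition is weak$^*$ open and $Q_n$ depends continuously on the measures, by Cramer's rule. If the measures lie on $\RR$, then $Q_n$ is real.

Let $n_0,\ldots,n_k$ be positive integers with sum $n$. Nodes $x_{j,i}$, $0\le j\le k$, $1\le i\le n_j$, are called \emph{poised} if no nonzero $p\in\PP_{n-1}$ satisfies
\begin{equation}\label{birk}
p^{(j)}(x_{j,i})=0\quad\text{for all }j,i.
\end{equation}
In that case exactly one monic polynomial of degree $n$ satisfies \eqref{birk}. It equals $Q_n$ whenever the support of each $\mu_j$ is $\{x_{j,1},\ldots,x_{j,n_j}\}$.

\begin{lemma}\label{poised}
The real monic polynomials $Q$ of degree $n$ with the following property are dense among all of them: $Q,Q',\ldots,Q^{(k)}$ have simple zeros, and every choice of $n_j$ distinct zeros of $Q^{(j)}$, $0\le j\le k$, is poised.
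\end{lemma}

\begin{proof}
Let $G$ be the set of complex monic polynomials of degree $n$ such that $Q,\ldots,Q^{(k)}$ have simple zeros. It is the complement of an algebraic hypersurface. Let $X(n,k)$ be the finite covering of $G$ obtained by ordering the zeros of each of these derivatives.

We show by induction on $k$ that $X(n,k)$ is connected. For $k=0$ it is the set of $n$-tuples of distinct complex numbers. For $k\ge1$, the map $Q\mapsto Q'/n$ induces an open surjection $X(n,k)\to X(n-1,k-1)$. Let $Y$ be the part of the base where the $n-1$ critical values of $Q$ are distinct. Polynomials near $z^n-z$ show that $Y$ is nonempty. Being the complement of a proper analytic subset, $Y$ is connected and dense. The fibre over a point of $Y$ consists of the ordered lists of zeros of $Q-c$, where $c$ runs over the noncritical values. The monodromy group of $Q$ is transitive and generated by transpositions, so it is the full symmetric group and the fibre is connected. Thus the preimage of $Y$ is connected and dense, which completes the induction.

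Take as nodes the first $n_j$ zeros of each $Q^{(j)}$. The determinant $\Delta$ of the system \eqref{birk} on $\PP_{n-1}$ is then a holomorphic function on $X(n,k)$. To see that $\Delta\not\equiv0$, consider distinct real nodes such that those of order $j$ lie to the right of those of lower order. If a real $p\in\PP_{n-1}$ satisfies \eqref{birk}, Rolle's theorem gives $n_0+\cdots+n_j-j$ distinct zeros of $p^{(j)}$. Hence $p^{(k)}=0$, and then $p=0$ because each lower derivative has a zero. So these nodes are poised. Approximating the corresponding monic polynomial by elements of $G$, we find a point where $\Delta\ne0$.

By connectedness, the product of the values of $\Delta$ over all the sheets is a nonzero holomorphic function on $G$. It cannot vanish on an open set of real polynomials.
\end{proof}

\subsection{Some classical inequalities}

For a compact set $K$ of positive capacity, let
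\begin{equation}\label{green}
g_K(z)=\int\log|z-t|\,d\omega_K(t)-\log\capa(K)
\end{equation}
be its Green function. We use three facts from potential theory (see \cite{Ra}). The Bernstein--Walsh inequality states that $|p(z)|\le e^{ng_K(z)}\max_K|p|$ for $p\in\PP_n$. The capacity of a continuum is at least a quarter of its diameter. If $I\subset K\subset\RR$ and $I$ is a compact interval, then $\omega_K\le\omega_I$ on $I$.

Let $p\in\PP_n$, $n\ge1$, and $I=[a,b]$. Bernstein's inequality (see \cite{BE}) gives
\begin{equation}\label{bern}
|p^{(i)}(x)|\le C_i\,n^i\big((x-a)(b-x)\big)^{-i/2}\max_I|p|,\qquad a<x<b,
\end{equation}
with $C_1=1$. Nikolskii's inequality bounds $\max_I|p|$ by a constant times a power of $n$ times the $L^2$ norm of $p$ for any fixed Jacobi weight on $I$.

Arestov \cite{Ar} proved that $\int_0^{2\pi}\log^+|S'/n|\le\int_0^{2\pi}\log^+|S|$ for every trigonometric polynomial $S$ of degree at most $n$. The cosine substitution turns this into
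\begin{equation}\label{arest}
\int\log^+|p'/n|\,d\omega_I\le\int\log^+|p|\,d\omega_I+C_I .
\end{equation}

\section{Critical points of rational functions}

Inside a closed level curve of its modulus, a holomorphic function has one more zero than it has critical points. The next lemma produces such a curve at a distance which does not grow with the degree.

\begin{lemma}\label{level}
Let $f=p/q$ be nonconstant, where $\deg p\le a$ and $\deg q=b\le a$. Let $\rho>0$, $T\ge4$, $\lambda\ge1$ and an integer $s\ge1$ satisfy
\begin{equation}\label{cond}
(T/4)^s\ge\lambda\,8^a2^b .
\end{equation}
Assume that $q$ has no zeros in $|z|<3T\rho$, that $f'$ has at least $s-1$ zeros in $D_\rho$, and that $|f(0)|\le\lambda|f-f(0)|_\rho$. Then $f$ has at least $s$ zeros in $D_{T\rho}$.
\end{lemma}

\begin{proof}
We may take $\rho=1$. Put $F=f-f(0)$ and $M=|F|_1>0$. A Blaschke factor of the disc $D_{T/2}$ with zero in $D_1$ has modulus at most $4/T$ on $D_1$. Dividing $F'$ by $s-1$ such factors and using Cauchy's estimate, we get
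\begin{equation}\label{grow}
M\le|F'|_1\le(4/T)^{s-1}|F'|_{T/2}\le\tfrac12(4/T)^s|F|_T .
\end{equation}
Put $\ell=\frac32\lambda M$, and let $U$ be the component of $\{|F|<\ell\}$ which contains $D_1$.

Suppose that $U$ meets the circle $|z|=T$. Then an arc $\Gamma\subset U\cap D_T$ joins $0$ to that circle. Its capacity is at least $T/4$, so $g_\Gamma\le\log8$ on $D_T$ by \eqref{green}. The Bernstein--Walsh inequality for $qF\in\PP_a$ gives $|qF|_T\le8^a\ell\,|q|_T$. The position of the zeros of $q$ gives $|q|_T\le2^b\min_{D_T}|q|$. Hence
$$
|F|_T\le8^a2^b\ell\le\tfrac32(T/4)^sM,
$$
which contradicts \eqref{grow}.

Thus $U\subset D_T$. By the maximum principle $U$ is simply connected, and $F$ maps it properly onto the disc $|w|<\ell$. By the Riemann--Hurwitz formula, the degree of this map is one more than the number of its critical points, so it is at least $s$. Since $|f(0)|<\ell$, the function $F$ takes the value $-f(0)$ at least $s$ times in $U$.
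\end{proof}

Our main tool exchanges distant zeros for nearby ones, with prescribed critical points for the quotient.

\begin{lemma}\label{exch}
Let $W$ be monic of degree $m\ge1$, with no zeros in $D_R$, where $R\ge384$. Let $B$ be monic of degree less than $m$, with all its zeros in $D_2$. Then there is a monic polynomial $V$ of degree $m$ such that, for $r=V/W$, the function $r'/B$ is holomorphic on $D_R$ and
$$
|r|_4\le\Big(\frac{132}{R-4}\Big)^m .
$$
\end{lemma}

\begin{proof}
Multiplying $B$ by a power of $z$, we may assume that $\deg B=m-1$. Require that $V(0)=0$ and that $(V/W)'$ vanish at the zeros of $B$, with multiplicity. These are $m$ homogeneous linear conditions on $V\in\PP_m$, so they have a solution $V\ne0$. The function $r=V/W$ is nonconstant, since $r(0)=0$.

Apply Lemma \ref{level} with $\rho=2$, $T=64$, $\lambda=1$ and $a=b=s=m$. It shows that $V$ has $m$ zeros in $D_{128}$. Hence $V$ has degree exactly $m$, and we can make it monic. On $D_4$ we then have $|V|\le132^m$ and $|W|\ge(R-4)^m$.
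\end{proof}

Lemma \ref{level} also lets us pass from zeros of a derivative of $Q_n$ to zeros of $Q_n$.

\begin{lemma}\label{down}
Let the measures be supported in $D_1$.
\begin{enumerate}
\item If $Q_n'$ has $d$ zeros in $D_2$ and $d+1\ge n/2$, then $Q_n$ has at least $d+1$ zeros in $D_{512}$.
\item Let $0<\delta<1$ and $T=8^{1+1/\delta}$. The following holds for all large $n$. If $1\le j\le k$, $\rho\ge2$, and $Q_n^{(j)}$ has at least $d\ge\delta n$ zeros in $D_\rho$, then $Q_n$ has at least $d+j$ zeros in $D_{T^j\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use \eqref{low1} and apply Lemma \ref{level} to $f=Q_n$, with $\rho=2$, $T=256$, $\lambda=1$, $s=d+1$, $a=n$ and $b=0$.

For (2), put $f=Q_n^{(j-1)}$. By \eqref{low2} and Cauchy's estimate, $|f(0)|\le2C|f-f(0)|_\rho$. With $s=d+1$ we have $(T/4)^s\ge2^{\delta n}8^n$, so \eqref{cond} holds with $\lambda=2C$ when $n$ is large. Thus $Q_n^{(j-1)}$ has at least $d+1$ zeros in $D_{T\rho}$. Performing this step $j$ times proves (2).
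\end{proof}

\section{Zeros for arbitrary measures}

This section contains the proofs of Theorems \ref{th1} and \ref{th2}.

\begin{proof}[Proof of Theorem \ref{th1}]
Write $Q=Q_n$ and $Q^{(j)}=B_jE_j$, where $B_j$ is monic and carries exactly the zeros of $Q^{(j)}$ in $D_2$. For a radius $R$ specified below, let $W$ be the monic factor of $Q$ which carries its zeros outside $D_R$, and put $m=\deg W$.

(1) Take $R=1200$, and suppose that $Q$ has at most $n/2$ zeros in $D_R$. Then $m\ge n/2$. By Lemma \ref{down}(1) we must have $\deg B_1+1\le n/2$, and hence $\deg B_1<m$. Let $r$ be given by Lemma \ref{exch} with $B=B_1$. Then $P=Qr$ is a monic polynomial of degree $n$, and
$$
|r|_4\le\varepsilon:=(132/1196)^m<9^{-m}\le3^{-n}.
$$
On the circle $|z|=3$ we have $|r'|\le\varepsilon$ and $|B_1|\ge1$. The maximum principle gives $|r'|\le\varepsilon|B_1|$ on $D_3$.

Fix $z\in D_1$. Each linear factor of $B_1$ has modulus at most $3$ on $D_1$. Each linear factor of $E_1$ has modulus on $D_1$ at most $3$ times its modulus at $z$. So \eqref{low1} gives
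$$
|Q(z)|\le2|Q'|_1\le2\cdot3^{n-1}|E_1(z)| .
$$
Therefore, on $D_1$,
$$
|P|\le\varepsilon|Q|,\qquad
|P'|\le|rQ'|+|r'Q|\le(1+2\cdot3^{n-1})\,\varepsilon|Q'|\le3^n\varepsilon|Q'| .
$$
It follows that $\|P\|<\|Q\|$, contradicting the minimality of $Q$.

(2) Put $c=1+k(k+1)/2$ and $\delta=1/(2c)$. With $T$ as in Lemma \ref{down}(2), take $R=R_k=\max\{2T^k,5000\}$. Suppose that $n$ is large and that $Q$ has at most $n/c$ zeros in $D_R$. Then $m\ge(c-1)n/c\ge n/2$.

For $1\le j\le k$ we have $\deg B_j\le n/c-1$. This follows from Lemma \ref{down}(2) if $\deg B_j\ge\delta n$, and is clear otherwise. Hence $B=\prod_{j=1}^kB_j^{\,j}$ has degree at most $(c-1)(n/c-1)<m$. Let $r$ be given by Lemma \ref{exch}, and put $P=Qr$. Now $|r|_4\le36^{-m}\le6^{-n}$.

For $1\le i\le j$, the function $r^{(i)}/B_j$ is holomorphic on $D_R$. As before we obtain, for $z\in D_1$,
$$
|r^{(i)}(z)|\le i!\,6^{-n}|B_j(z)|,\qquad
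|Q^{(j-i)}(z)|\le C|Q^{(j)}|_{3/2}\le C4^n|E_j(z)|,
$$
where we used \eqref{low2}. Leibniz's rule gives $|P^{(j)}|\le C'(2/3)^n|Q^{(j)}|$ on $D_1$ for $0\le j\le k$, with $C'$ independent of $n$. For large $n$ this again contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The tuples of probability measures on $[-1,1]$ form a compact metrizable space. Let $\mathcal U_n$ be the interior of the set of tuples for which \eqref{ip} is definite on $\PP_{n-1}$ and the zeros of $Q_n$ are as in the statement. We claim that every nonempty open set $\mathcal O$ meets $\mathcal U_n$ for all large $n$.

Write $d=d_n$. Since $n\le\sum_{j=0}^k(d-j)\le n+k$, we can choose $n_j\in\{d-j-1,d-j\}$ with sum $n$. These numbers are positive when $n$ is large. Divide $[-1,1]$ into $d$ equal intervals. Let $A$ be monic of degree $d$, with one zero in the interior of each interval and no zero in common with $W_n$.

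Choose $Q$ as in Lemma \ref{poised}, very close to $AW_n$. Then $Q$ has simple zeros $a_1<\cdots<a_d$, one inside each interval, and its other zeros are paired with those of $W_n$ at distances less than $\varepsilon_n$. By Rolle's theorem, $Q^{(j)}$ has distinct zeros $x_{j,i}\in[a_i,a_{i+j}]$, $1\le i\le n_j$. These nodes are poised.

For each $j$, every point of $[-1,1]$ is within $O(1/n)$ of a node $x_{j,i}$, with a constant depending only on $k$. So for large $n$ the set $\mathcal O$ contains a tuple in which the support of each $\mu_j$ is exactly $\{x_{j,i}\}_i$. For that tuple $Q_n=Q$. Simple real zeros of a real polynomial stay real under small real perturbations, so the tuple belongs to $\mathcal U_n$. This proves the claim.

Hence the union of the sets $\mathcal U_n$ over any infinite set of degrees is open and dense. The same is true of the set of tuples in which every measure charges a given open subinterval with rational endpoints. Baire's theorem completes the proof.
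\end{proof}

\section{Zeros for weights on the real line}

We now prove Theorems \ref{th3} and \ref{th4}. The first rests on Lemma \ref{bump}, which follows its proof.

\begin{proof}[Proof of Theorem \ref{th3}]
Let $Z\subset\CC\setminus\RR$ be finite and let $\varepsilon>0$. Let $\mathcal U(Z,\varepsilon)$ be the set of pairs with $w_0\ne0$ for which some $Q_n$ has a zero at distance less than $\varepsilon$ from each point of $Z$. This set is open.

To prove that it is dense, we approximate a given pair in the $C^l$ norm, for arbitrary $l$. After a slight dilation, both supports lie in $(-c,c)$ for some $c<1$. Add to both weights a small multiple of $(c^2-x^2)_+^{l+1}$, and apply Lemma \ref{bump} in the variable $x/c$. We obtain a nearby pair of $C^l$ weights, compactly supported in $(-1,1)$, for which some $Q_n$ has the required zeros. A sufficiently fine mollification keeps this property and gives a pair in $\mathcal W^2$.

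Choose $Z_i$ so that every point of $D_i$ is within $1/i$ of $Z_i$. The sets $\mathcal U(Z_i,1/i)$ are open and dense. So are the sets of pairs which are positive on $[-1+1/i,1-1/i]$. Every pair in the intersection of all these sets has the stated properties.
\end{proof}

\begin{lemma}\label{bump}
Let $l\ge0$ be an integer. Let $v_0,v_1$ vanish outside $[-1,1]$ and satisfy $v_j\asymp(1-x^2)^{l+1}$ on $(-1,1)$. Let $Z\subset\CC\setminus\RR$ be finite and let $\varepsilon>0$. Then there are nonnegative $\beta_0,\beta_1\in C_c^\infty(1,1+\varepsilon)$, of $C^l$ norm less than $\varepsilon$, such that some $Q_n$ for the weights $v_j+\beta_j$ has a zero at distance less than $\varepsilon$ from each point of $Z$.
\end{lemma}

\begin{proof}
Put $z(u)=(u+u^{-1})/2$. For $p\in\PP_n$ write $\hat p(u)=u^np(z(u))$, and put $L_n\varphi=\varphi-u\varphi'/n$. Then
\begin{equation}\label{Ln}
L_n\hat p\,(u)=\frac{1-u^2}{2n}\,u^{n-1}p'(z(u)).
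\end{equation}
Integration over the unit circle gives, for the norm of the Hardy space,
\begin{equation}\label{hardy}
\big\|(1-u^2)^{l+1}L_n\hat p\,\big\|_{H^2}^2\le Cn^{-2}\int|p'|^2v_1\,dx .
\end{equation}
Fix distinct points $t_1,t_2,\ldots$ in a compact subinterval of $(0,1)$ on which $z(u)<1+\varepsilon$. We proceed in three steps. In the first two, $H$ is a fixed real polynomial with $H(0)\ne0$ which has simple zeros at $t_1,\ldots,t_s$. The constants $C_0,C_1$ do not depend on $H$ or $s$.

\medskip\noindent
\textsl{First step. The perturbations.} The polynomial $L_nH$ has real zeros $t_{i,n}=t_i+t_i/n+O(n^{-2})$, $1\le i\le s$. Take $\chi\in\mathcal W$ with integral $1$, and define
\begin{align*}
\beta_{0,n}(x)&=\sum_{i=1}^sn^{18}t_i^{2n}\,\chi\big(n^{10}(x-z(t_i))\big),\\
\beta_{1,n}(x)&=\sum_{i=1}^sn^{18}t_i^{2n}\,\chi\big(n^{10}(x-z(t_{i,n}))\big).
\end{align*}
These functions tend to zero in $C^l$. The $i$-th bump of each has mass $n^8t_i^{2n}$, and $u^n\asymp t_i^n$ on its support. In degree $n$ we use the Sobolev norm given by the weights $v_j+\beta_{j,n}$.

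For $n>\deg H$, define $P_n$ of degree $n$ by $\hat P_n(u)=H(u)+u^{2n}H(1/u)$. On the bumps of $\beta_{0,n}$ we have $\hat P_n=O(n^{-10})$, and on those of $\beta_{1,n}$ we have $L_n\hat P_n=O(n^{-10})$. By \eqref{Ln}, the bumps contribute $o(1)$ to $\|P_n\|^2$. On $[-1,1]$ we have $|P_n|\le2|H|_1$. Hence \eqref{bern} gives $\|P_n\|\le C_0n|H|_1$ for large $n$.

Let $q_n$ be the multiple of $Q_n$ with the same leading coefficient as $P_n$. Then
\begin{equation}\label{qn}
\hat q_n(0)=H(0),\qquad\|q_n\|\le C_0n|H|_1 .
\end{equation}

\medskip\noindent
\textsl{Second step. A subsequence of $(\hat q_n)_n$ converges locally uniformly in $|u|<1$ to a function $F$ such that}
\begin{equation}\label{F}
\begin{gathered}
F(0)=H(0),\qquad\big\|(1-u^2)^{l+1}F\big\|_{H^2}\le C_1|H|_1,\\
F(t_i)=0,\qquad (F/H)'(t_i)=0,\qquad1\le i\le s.
\end{gathered}
\end{equation}

By \eqref{hardy} and \eqref{qn}, a subsequence of $L_n\hat q_n$ converges locally uniformly to a function $F$ satisfying the first line of \eqref{F}. The operator $L_n$ multiplies the $j$-th Taylor coefficient by $1-j/n$, and $|1-j/n|\ge1/(j+1)$ for $j\ne n$. The $n$-th coefficient of $\hat q_n$ is bounded by $\max_{[-1,1]}|q_n|$, which grows at most like a power of $n$ by Nikolskii's inequality. Thus the functions $\hat q_n$ are locally bounded, and they too converge to $F$ along the subsequence.

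By \eqref{qn}, the $i$-th bump of $\beta_{j,n}$ contains a point where $q_n^{(j)}=O(n^{-3}t_i^{-n})$. The bumps have width $O(n^{-10})$, so \eqref{Ln} and local boundedness give
$$
\hat q_n(t_i)=O(n^{-3}),\qquad L_n\hat q_n\,(t_{i,n})=O(n^{-4}).
$$
In particular $F(t_i)=0$. Near $t_i$ write $\hat q_n=\hat q_n(t_i)+Hr_n$, where $r_n$ is holomorphic and $r_n\to F/H$. Then
$$
L_n\hat q_n=\hat q_n(t_i)+r_nL_nH-\frac unHr_n' .
$$
At $t_{i,n}$ we have $L_nH=0$ and $|H|\asymp1/n$. Therefore $r_n'(t_{i,n})=O(1/n)$, and $(F/H)'(t_i)=0$.

\medskip\noindent
\textsl{Third step. The choice of $H$.} Let $\Phi$ be a real polynomial whose zeros are the points $u$ of the open unit disc with $z(u)\in Z\cup\overline Z$. It has no real zeros. Put
$$
b_s(u)=\prod_{i=1}^s\frac{t_i-u}{1-t_iu}.
$$
In the product $\Phi b_s$, replace $\prod_i(1-t_iu)^{-1}$ by a Taylor polynomial of high degree. This gives a real polynomial $H_s$ such that $\psi_s=H_s/b_s$ satisfies $|\psi_s-\Phi|\le|\Phi|/(2s)$ on $D_1$. The first two steps apply to $H_s$, and $|H_s|_1\le2|\Phi|_1$.

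Let $F_s$ be the resulting limit and put $\varphi_s=F_s/b_s$. Division by $b_s$ preserves the $H^2$ norm, so by \eqref{F} the functions $\varphi_s$ are holomorphic and locally bounded, uniformly in $s$. Moreover, $\varphi_s(0)=\psi_s(0)$, and $\varphi_s'\psi_s-\varphi_s\psi_s'$ vanishes at $t_1,\ldots,t_s$. For any limit $\varphi$ of this sequence, $\varphi'\Phi-\varphi\Phi'$ vanishes at all the $t_i$, hence identically. Since $\varphi(0)=\Phi(0)\ne0$, we get $\varphi=\Phi$.

By Hurwitz's theorem we can fix $s$ so that $F_s$ has zeros as close as we wish to those of $\Phi$. The same then holds for $\hat q_n$, for all large $n$ in the subsequence of the second step. We take $\beta_j=\beta_{j,n}$ for a large such $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
We may assume that $\Sigma\subset[-1,1]$ and that $n$ is large. Write $g=g_\Sigma$. Constants do not depend on $n$.

\medskip\noindent
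\textsl{First step. If $\zeta$ runs over the zeros of $Q_n^{(k)}$, then}
\begin{equation}\label{sumg}
\sum_\zeta g(\zeta)+\log\frac{n^\gamma\capa(\Sigma)^n}{\|Q_n\|}\le C .
\end{equation}

Put $q=Q_n/\|Q_n\|$, and let $I$ be a component of $\Sigma_j$. We have
$$
2\log^+|q^{(j)}|\le|q^{(j)}|^2\mu_j'/\omega_I'+\log^+(\omega_I'/\mu_j'),
$$
so Szeg\H{o}'s condition gives $\int\log^+|q^{(j)}|\,d\omega_I\le C$. Applying \eqref{arest} $k-j$ times, we get $\int\log^+|n^{j-k}q^{(k)}|\,d\omega_I\le C$. Since $\omega_\Sigma\le\omega_I$ on $I$, summation over $j$ and $I$ gives
$$
\int\log|n^{\kappa-k}q^{(k)}|\,d\omega_\Sigma\le C .
$$
The leading coefficient of $Q_n^{(k)}$ is $\asymp n^k$. Factoring this polynomial and using \eqref{green}, we obtain \eqref{sumg}.

\medskip\noindent
\textsl{Second step. $\|Q_n\|\le Cn^\gamma\capa(\Sigma)^n$.}

Let $\Pi$ be the monic polynomial with simple zeros at the endpoints of the components of all the $\Sigma_j$. These points divide $\Sigma$ into open intervals $J$, on each of which $\kappa$ is constant. Put $\nu=n-(3k+1)\deg\Pi$. Let $h$ be the bounded harmonic function on $\overline\CC\setminus\Sigma$ with boundary values $\kappa$. Then $0\le h\le k$ and $h(\infty)=\gamma$.

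The fluxes of $\nu g-h\log n$ around the components of $\Sigma$ add up to $2\pi\nu$. The flux vectors of the harmonic measures of those components span the real vectors with sum zero (see \cite{W}). Hence there is a combination $\eta_n$ of these harmonic measures, with coefficients bounded in $n$, such that
$$
\log|f|=\nu g-h\log n+\eta_n
$$
for a single-valued holomorphic function $f$ on $\CC\setminus\Sigma$. It has a pole of order $\nu$ at infinity, with leading coefficient of modulus $\asymp n^{-\gamma}\capa(\Sigma)^{-n}$.

Put $F=\Pi^{2k+1}f$, and let $p$ be the polynomial part of $F$ at infinity. If $F_\pm$ denote the boundary values from above and below, then
\begin{equation}\label{cauchy}
p(z)=F(z)-\frac1{2\pi i}\sum_J\int_J\frac{F_+(t)-F_-(t)}{t-z}\,dt .
\end{equation}
On both sides of $J$, $|f|$ equals a constant $c_J\asymp n^{-\kappa}$. By reflection, $f_+$ continues across $J$ to the lower half-plane, and $f_-$ to the upper one, as $c_J^2/\overline{f(\bar t)}$. These continuations are bounded by $Cn^ke^{-\nu g(t)}$.

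In \eqref{cauchy}, move the integral of $F_+$ to the lower half of the circle with diameter $J$, and that of $F_-$ to the upper half. Write $y=|\operatorname{Im}t|$. On these circles $|\Pi(t)|\le Cy$ and $g(t)\ge g_{[-1,1]}(t)\ge cy$, while $|t-x|\ge y$ for real $x$. So for $z=x$ the new integrands are bounded by
$$
Cn^ky^{2k}e^{-c\nu y}\le C'n^{-k}.
$$
Letting $z$ tend to $x\in J$ and taking the residue at $t=z$ into account, we find $p(x)=F_+(x)+F_-(x)+O(n^{-k})$, uniformly. Hence $|p|\le Cn^{-j}$ on $\Sigma_j$.

The polynomial $P=\Pi^kp$ has degree $n$ and the same leading coefficient as $f$. For $0\le i\le j\le k$, the derivative $(\Pi^k)^{(j-i)}$ is divisible by $\Pi^i$. Leibniz's rule and \eqref{bern} therefore give $|P^{(j)}|\le C$ on $\Sigma_j$. So $\|P\|\le C$, and the second step follows from the minimality of $Q_n$.

\medskip

Since $g\ge0$, the two steps give the estimate for $\|Q_n\|$ and show that $\sum_\zeta g(\zeta)\le C$. Thus all $n-k$ zeros of $Q_n^{(k)}$ lie in a fixed disc. By Lemma \ref{down}(2) with $\delta=1/2$, all $n$ zeros of $Q_n$ lie in a fixed disc.
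\end{proof}

We close with some particular cases and variants.
\begin{enumerate}
\item Zeros can be unbounded even for the discrete Sobolev product $\int pq\,d\nu+p'(0)q'(0)$. Suppose that the support of $\nu$ is the set of zeros of a monic polynomial $A$ with $n-1$ simple zeros, and that $A'(0)\ne0$. Then
$$
Q_n(x)=A(x)\Big(x-\frac{A(0)}{A'(0)}\Big).
$$
For odd $n$, a small perturbation of a symmetric set of nonzero nodes makes the last zero as large as we wish. The category argument of Theorem \ref{th2} then gives unbounded zeros for a generic probability measure $\nu$ on $[-1,1]$.

\item Let $\mu_0$ and $\mu_1$ be Lebesgue measure on $[-1,-a]\cup[a,1]$ and on $[-b,b]$, where $0<b<a<1$. Multiplication by $x$ is unbounded, as one sees from polynomials which are $C^1$ close to $0$ on $\Sigma_0$ and to $1$ on $\Sigma_1$. The zeros are nevertheless bounded, by Theorem \ref{th4}. For Lebesgue measure on $\Sigma_0=[-1,1]$ and $\Sigma_1=[0,1]$, the same theorem gives $\|Q_n\|\asymp\sqrt n\,2^{-n}$.

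\item Theorem \ref{th1}(1) also holds for the monic polynomials which minimize $\int|Q|^p\,d\mu_0+\int|Q'|^p\,d\mu_1$, for any $0<p<\infty$. Indeed, $0$ lies in the convex hull of $Q(D_1)$, since otherwise subtracting a small constant would decrease $|Q|$ on $D_1$. This gives \eqref{low1}, and the rest of the proof compares polynomials pointwise.
\end{enumerate}

The exact count can already be seen in degree five. Take $\mu_0=\delta_{-1}+\delta_0+\delta_1$ and $\mu_1=\delta_{-b}+\delta_b$, with $1/3<b^2<1/2$. These nodes are poised, and
$$
Q_5(x)=x(x^2-1)\Big(x^2+\frac{b^2(3-5b^2)}{3b^2-1}\Big).
$$
As $b^2\to1/3$, three zeros stay in $[-1,1]$ and the other two go to infinity along the imaginary axis. Adding a small enough multiple of Lebesgue measure on $[-1,1]$ to $\mu_0$ gives an inner product with the same behaviour.

\end{document}
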